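\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\bq}{{\bf q}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bR}{{\bf R}}
\newcommand{\be}{{\bf e}}

\begin{document}
\title{An exact and complete f-sum rule for quantum crystals with velocity dependent interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The neutron intensity of the T$_1$(110) phonon of bcc $^4$He drops near the zone boundary. Gov described this by a modified f-sum rule, based on a velocity dependent interaction and a single-mode assumption. We derive the exact rule for interactions bilinear in the momenta, at any anharmonicity and temperature. Our main result is that this rule is complete. Given a reference crystal with normal fluctuations and finitely many wavevectors, every positive spectrum with the right symmetry and first moments is a limit of ground-state spectra of crystals with the same kinetic energy operator and the same local static correlations. Optimal bounds on phonon intensities follow. The proposed zero of the intensity cannot be caused by the velocity dependent interaction while the phonon keeps a finite energy. Interference alone can cause it, and we find the exact condition for this to be possible.
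\end{abstract}

\maketitle

In solid He the zero-point motion covers a sizable part of the unit cell, and there is no small parameter in which to expand the phonon intensities \cite{glyde}. Sum rules are therefore of special value. The f-sum rule fixes the first moment of the dynamic structure factor $S(\bQ,\omega)$, and has a matrix form that connects different Brillouin zones \cite{johnson}. The rule of Ambegaokar, Conway and Baym (ACB) \cite{acb} assigns a fraction $|d(\bQ)|^2$ of this moment to one-phonon scattering, where $d$ is the Debye-Waller factor. The measured peaks in bcc $^4$He oscillate about the ACB value \cite{minki}, an effect explained by interference with multi-phonon scattering \cite{horner,glyde}.

Later experiments found gapped modes in the bcc phase \cite{markovich,pelleg}, and a loss of T$_1$(110) intensity near the zone boundary \cite{gov}. Starting from a model of correlated zero-point dipoles \cite{govpol}, Gov \cite{gov} wrote the dipolar energy as a coupling between atomic momenta. Assuming that the dipoles account for the whole T$_1$ response, he obtained the ACB rule multiplied by
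\begin{equation}
f(\bq)=2|X(\bq)|/E_0\le 1 . \label{gov}
\end{equation}
Here $X$ is the Fourier transform of the dipolar coupling and $E_0$ is a resonance energy. The factor vanishes at the zone boundary, where the data show only a reduction. Since then the spectra have been computed by quantum Monte Carlo methods \cite{sorkin,carleo}, and the gapped modes have been interpreted as amplitude modes \cite{gazit}. These works do not determine how far an exact sum rule can constrain a single line.

In this paper we answer that question. We first replace (\ref{gov}) by an identity, Eq.~(\ref{rule}). We then prove a converse, which to our knowledge is new even without velocity dependent interactions: at finitely many wavevectors, the local static structure restricts the spectrum only through the first moments. Finally we apply both results to the T$_1$ phonon.

Couplings between momenta also describe backflow in liquid $^4$He, where they modify the f-sum rule \cite{dalfovo}, and electronic inertia beyond the Born-Oppenheimer approximation \cite{scherrer}. We therefore keep the model general. Consider a periodic Bravais lattice with $N$ sites $\bR_l$ and displacements $\bu_l$. As in the ACB theory, exchange is neglected. With $\hbar=1$,
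\begin{equation}
H=\frac12\sum_{l,l'}{\bf p}_l\cdot W_{ll'}\,{\bf p}_{l'}+V(\bu_1,\dots,\bu_N). \label{ham}
\end{equation}
The potential $V$ and the equilibrium state have the periodicity of the lattice, and $V$ is otherwise arbitrary. The real symmetric matrices $W_{ll'}$ are even functions of $\bR_l-\bR_{l'}$, with Fourier transform $W(\bk)\ge0$. The ordinary case is $W(\bk)=1/m$. The coupling of Ref.~\cite{gov}, evaluated at the lattice sites, adds terms with $l\ne l'$. If $V$ is invariant under rigid translations, we measure $\bu_l$ from the center of mass and omit the $\bk=0$ term of the kinetic energy.

Let $A$ and $B$ be functions of the displacements, and let $P_a$ be the thermal weight of the level $E_a$. Their first moment in a window $\Delta\subset[0,\infty)$ is
\begin{equation}
(A,B)_\Delta=\!\!\sum_{E_b-E_a\in\Delta}\!\!(P_a-P_b)(E_b-E_a)A^*_{ba}B_{ba}. \label{window}
\end{equation}
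This is a nonnegative Hermitian form. We call the form-valued measure $(A,B)_{d\omega}$ the spectrum. Since $H$ is real, we can choose real eigenfunctions, so that $A_{ab}=A_{ba}$. The total weight is then the usual double commutator,
\begin{eqnarray}
(A,B)&=&\tfrac12\langle[A^*,[H,B]]\rangle=\langle\Gamma(A,B)\rangle,\nonumber\\
\Gamma(A,B)&=&\frac12\sum_{l,l'}\nabla_lA^*\cdot W_{ll'}\nabla_{l'}B. \label{gamma}
\end{eqnarray}

For a function $g(\bu)$ and a reduced wavevector $\bq\ne0$, define
\begin{equation}
g_\bq=N^{-1/2}\sum_le^{i\bq\cdot\bR_l}g(\bu_l). \label{wave}
\end{equation}
The choice $g=\bu$ gives the displacement wave $\bu_\bq$. The choice $g=e^{i\bQ\cdot\bu}$, with $\bQ-\bq$ a reciprocal lattice vector, gives the density $\rho_\bQ$. Its spectrum is $\omega(1-e^{-\beta\omega})S(\bQ,\omega)d\omega$, and its total weight is the first moment per atom, $M_1$.

Split the gradient into its mean and its fluctuation, $\nabla g(\bu_l)={\bf c}+\bm{\xi}_l$, and likewise for a second function $g'$. The mixed terms in (\ref{gamma}) average to zero, leaving
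\begin{eqnarray}
(g_\bq,g'_\bq)&=&\tfrac12\,{\bf c}^*\cdot W(\bq)\,{\bf c}' \label{matrix}\\
&+&\frac1{2N}\sum_{l,l'}e^{i\bq\cdot(\bR_{l'}-\bR_l)}
\langle\bm{\xi}_l^*\cdot W_{ll'}\bm{\xi}'_{l'}\rangle .\nonumber
\end{eqnarray}
All first moments are thus fixed by the one-site and two-site distributions. For $W=1/m$ only the one-site density enters.

Now put $d=\langle e^{i\bQ\cdot\bu_l}\rangle$ and write $\rho_\bQ=\rho^{(1)}+r$, where $\rho^{(1)}=id\,\bQ\cdot\bu_\bq$ is the one-phonon operator. It has $\bm\xi=0$, while $r$ has ${\bf c}=0$. Hence $(\rho^{(1)},r)=0$, so the interference carries no net first moment. To evaluate $(r,r)$, define
\[
\pi_\bk=\frac{\big\langle\big|\sum_le^{i(\bq-\bk)\cdot\bR_l}(e^{i\bQ\cdot\bu_l}-d)\big|^2\big\rangle}{N^2(1-|d|^2)} .
\]
These numbers are nonnegative and add up to one, by Parseval's identity. Inserting the Fourier series of $W_{ll'}$ in (\ref{matrix}), we obtain the sum rule
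\begin{eqnarray}
M_1&=&M^{(1)}+\tfrac12(1-|d|^2)\sum_\bk\pi_\bk\,\bQ\cdot W(\bk)\bQ,\nonumber\\
M^{(1)}&=&(\rho^{(1)},\rho^{(1)})=\tfrac12|d|^2\,\bQ\cdot W(\bq)\bQ. \label{rule}
\end{eqnarray}
No harmonic, Gaussian or single-mode approximation has been made. For $W=1/m$ the second line is the ACB rule.

Let $\be$ be a unit eigenvector of $W(\bq)$ with eigenvalue $w$. In a cubic crystal the T$_1$ polarization is such a vector by symmetry. The exact factor that replaces (\ref{gov}) is $mw$. It is one plus a term linear in the coupling, and it is tied to the phonon energy. Indeed $[H,\be\cdot\bu_\bq]=-iw\,\be\cdot{\bf p}_\bq$, where ${\bf p}_\bq$ is defined as in (\ref{wave}). The double commutator of this operator gives the third moment $w^2D/2$ of $\be\cdot\bu_\bq$, with
\[
D=\frac1N\sum_{l,l'}e^{i\bq\cdot(\bR_{l'}-\bR_l)}\langle(\be\cdot\nabla_l)(\be\cdot\nabla_{l'})V\rangle .
\]
The first moment is $w/2$, so the mean square frequency of the one-phonon spectrum is
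\begin{equation}
\overline{\omega^2}=wD. \label{third}
\end{equation}
If one line at $\omega_\bq$ carries this spectrum, as assumed in Ref.~\cite{gov}, then $w=\omega_\bq^2/D$. The measured zone boundary energy is $0.59$ meV \cite{markovich}, so the factor cannot vanish there for any finite mean force constant $D$.

Next we drop the single-line assumption. Divide the frequency axis into windows $\Delta$, and let $M_\Delta$ and $M^{(1)}_\Delta$ be the weights of $\rho_\bQ$ and $\rho^{(1)}$ in each. Since $(\rho^{(1)},\rho_\bQ)=M^{(1)}$, the Cauchy-Schwarz inequality in each window gives
\begin{equation}
\sum_\Delta\sqrt{M_\Delta M^{(1)}_\Delta}\ \ge\ M^{(1)} . \label{overlap}
\end{equation}
The same argument bounds the statistical distance between quantum states \cite{wootters}. For one window and its complement, with $\zeta=M^{(1)}_\Delta/M^{(1)}$, division by $(M_1M^{(1)})^{1/2}$ turns (\ref{overlap}) into
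\begin{equation}
\left|\arcsin\sqrt{\frac{M_\Delta}{M_1}}-\arcsin\sqrt\zeta\right|
\le\arccos\sqrt{\frac{M^{(1)}}{M_1}} . \label{angle}
\end{equation}
This bounds the interference to all orders.

We now turn to the converse, at zero temperature. Assume that $W_{ll'}$ has finite range and that $W(\bk)$ is positive definite. We use the fact that a ground state determines its Hamiltonian \cite{coester}. If $\mu=\psi^2$ is a smooth positive probability density, then $\psi$ is the unique ground state of (\ref{ham}), at zero energy, for
\[
V=\frac1{2\psi}\sum_{l,l'}\nabla_l\cdot W_{ll'}\nabla_{l'}\psi .
\]
The excitation energies are those of $L=\psi^{-1}H\psi$, where
\begin{equation}
LA=-\frac1{2\mu}\sum_{l,l'}\nabla_l\cdot(\mu W_{ll'}\nabla_{l'}A), \label{gen}
\end{equation}
and $\langle A^*LB\rangle=(A,B)$.

Fix a finite set of nonzero commensurate wavevectors, and let $N\to\infty$ through lattices on which they are allowed. Let $\mathcal G$ be the group generated by the lattice translations and any chosen point operations that preserve $W$ and this set. By a \emph{wave} we mean a real linear combination of real and imaginary parts of operators (\ref{wave}) at these wavevectors, with $g$ a polynomial times a plane wave. Densities in all zones and displacements are included. The group $\mathcal G$ acts on the waves as a finite group.

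Take a $\mathcal G$-invariant reference crystal, with ground-state density $\mu_0$, averages $\langle\cdot\rangle_0$ and operator $L_0$. We say that it has \emph{normal fluctuations} if, as $N\to\infty$:

(i) for any finite list of waves $A$, the variables $A$ and $L_0A$ converge jointly, with all moments, to centered Gaussian variables;

(ii) for waves $A$ and $B$, the variances of $\Gamma(A,B)$ and $\Gamma(L_0A,B)$ tend to zero, as do those of lattice averages of bounded local functions;

(iii) the distribution of $\bu_l$ tends to a positive density $n$.

The limit $(A,B)_0=\lim\langle AL_0B\rangle_0$ is then given by the sum rule (\ref{matrix}). It is an inner product on the waves, because $W$ and $n$ are positive.

Such references exist for every $W$ considered here. Let $n$ be any smooth positive density with the chosen point symmetry, zero mean and at least exponential decay, such that all derivatives of $\ln n$ are polynomially bounded. Gaussian and double-well shapes are both allowed. Take the \emph{uncorrelated crystal} $\mu_0=\prod_ln(\bu_l)$. The variables in (i) are $N^{-1/2}$ times sums of $N$ local terms, and those in (ii) are $N^{-1}$ times such sums. The terms have all moments and are independent beyond a fixed distance. So the variances in (ii) are $O(1/N)$ and the moments in (i) are bounded. Convergence in (i) is the central limit theorem for stationary fields with a finite range of dependence \cite{bolthausen}, applied to supercells.

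Let $\mathcal P$ be a finite-dimensional $\mathcal G$-invariant space of waves, the probes. Call a measure $\tau(d\omega)$ on $[0,\infty)$ \emph{admissible} if its values are nonnegative symmetric $\mathcal G$-invariant forms on $\mathcal P$, and
\begin{equation}
\int\tau(d\omega)(A,B)=(A,B)_0 . \label{adm}
\end{equation}
Our main result is the following.

\emph{For every reference with normal fluctuations and every admissible $\tau$, there is a sequence of smooth $\mathcal G$-invariant potentials, with $W$ unchanged, whose ground states have asymptotically the same local static correlations as the reference, and for which
\begin{equation}
\int\chi(\omega)(A,B)_{d\omega}\to\int\chi(\omega)\,\tau(d\omega)(A,B) \label{main}
\end{equation}
for all $A,B\in\mathcal P$ and all bounded continuous $\chi$. For the uncorrelated reference, the potentials can also be made invariant under rigid translations.}

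For density and displacement probes, admissibility is also necessary, by (\ref{window}) and (\ref{matrix}). The attainable spectra are therefore characterized exactly.

The proof multiplies the ground state by a nearly Gaussian function of collective variables. This device is familiar from liquid helium \cite{reatto}, and the treatment of such variables as oscillators through a central limit theorem is developed in Ref.~\cite{goderis}. Finitely many eigenvalues of a Laplace or Schr\"odinger operator were prescribed in Ref.~\cite{cdv}. Here we must control the intensities and the static structure as well.

The first step is to choose the future normal modes, by Naimark's dilation. Collect the weight of $\tau$ in small intervals and a tail, and move each portion to one positive frequency. This preserves admissibility and approximates $\tau$ in the sense of (\ref{main}). By a diagonal argument it suffices to treat a finite sum $\tau=\sum_\nu\tau_\nu\delta_{\omega_\nu}$ with $\omega_\nu>0$.

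Let $\mathcal E_\nu$ be $\mathcal P$ modulo the null space of $\tau_\nu$, with inner product $\tau_\nu$. By (\ref{adm}), the map $A\mapsto(A,\dots,A)$ embeds $\mathcal P$ isometrically in $\mathcal E=\bigoplus_\nu\mathcal E_\nu$, and it commutes with $\mathcal G$. The orthogonal complement of $\mathcal P$ in $\mathcal E$ contains only irreducible representations that occur in $\mathcal P$.

Each of these occurs infinitely often among the waves. To see this, normalize $g(0)=0$, which does not change (\ref{wave}). The map $g\mapsto|\bu|^2g$ commutes with $\mathcal G$ and raises the order of vanishing at the origin, so its powers produce independent copies. We can therefore realize the complement by waves orthogonal to $\mathcal P$, and regard $\mathcal E$ as an invariant space of waves containing $\mathcal P$. Choose an orthonormal basis in each $\mathcal E_\nu$. We get waves $F_1,\dots,F_s$, each with the frequency $\omega_i$ of its subspace, such that $(F_i,F_j)_0=\delta_{ij}$ and, for $A,B\in\mathcal P$,
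\begin{eqnarray}
A&=&\sum_i(F_i,A)_0F_i,\nonumber\\
\tau(A,B)&=&\sum_i(A,F_i)_0(F_i,B)_0\,\delta_{\omega_i}. \label{dil}
\end{eqnarray}

The second step is to build a crystal in which $F_i$ oscillates at $\omega_i$. Put $K_i=L_0F_i$, $C_{ij}=\lim\langle K_iK_j\rangle_0$ and $Y^2=\sum_i(F_i^2+K_i^2)$. For $\eta>0$ let $\mu=\mu_0e^{-U}/Z$, where $Z$ normalizes $\mu$ and
\begin{eqnarray}
U&=&\frac12\sum_i\omega_iF_i^2-\sum_iF_iK_i\nonumber\\
&&+\frac12\sum_{i,j}C_{ij}F_iF_j+\eta Y^4 . \label{tilt}
\end{eqnarray}
The group acts on the $F_i$ and the $K_i$ by the same orthogonal matrices. These commute with $C$ and mix only equal frequencies, so $U$ is invariant.

At fixed $\eta$, the product of $e^{-U}$ with any polynomial in the $F_i$ and $K_i$ is bounded and continuous. By (i), $Z$ has a positive limit, and hence
\begin{equation}
\mu\le c_\eta\,\mu_0 \label{dom}
\end{equation}
with $c_\eta$ independent of $N$. Every quantity in (ii) therefore concentrates at the same value as in the reference. In particular $(F_i,F_j)\to\delta_{ij}$ in the new crystal. Since $\mu$ is lattice periodic, the mean of a bounded local function equals that of its lattice average. The local static correlations are thus asymptotically unchanged.

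From (\ref{gen}) and the chain rule,
\[
LF_k=K_k+\sum_i\Big[\frac{\partial U}{\partial F_i}\Gamma(F_i,F_k)
+\frac{\partial U}{\partial K_i}\Gamma(K_i,F_k)\Big].
\]
By (ii) and integration by parts, the two $\Gamma$'s tend to $\delta_{ik}$ and $C_{ik}$ in mean square under $\mu_0$. When these limits are inserted, $K_k$ cancels, and so do the two terms $\sum_jC_{kj}F_j$. What remains is
\begin{equation}
(L-\omega_k)F_k=4\eta Y^2\Big(F_k+\sum_iC_{ki}K_i\Big)+\mathcal R_k. \label{res}
\end{equation}
Here $\mathcal R_k$ is a finite sum of derivatives of $U$ multiplied by deviations of the $\Gamma$'s from their limits. The squared derivatives times $e^{-U}$ are bounded, so $\langle\mathcal R_k^2\rangle\to0$ at fixed $\eta$.

The third step is to let $\eta\to0$, which requires the quadratic part of (\ref{tilt}) to be stable. Represent the Gaussian limit in (i) as $F_i=a_i\cdot h$ and $K_i=b_i\cdot h$, with $h$ a standard Gaussian vector in $\mathbb R^{2s}$. Then $b_i\cdot b_j=C_{ij}$, and the full exponent at $\eta=0$ is a sum of squares:
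\begin{equation}
|h|^2+2U=\Big|h-\sum_iF_ib_i\Big|^2+\sum_i\omega_iF_i^2 . \label{stable}
\end{equation}
It vanishes only if all $F_i=0$, and then only if $h=0$. It is thus positive definite for every choice of positive frequencies, however soft. By dominated convergence, $\lim_{N\to\infty}\langle Y^6\rangle$ stays bounded as $\eta\to0$. The first term on the right of (\ref{res}) therefore has limiting mean square $O(\eta^2)$.

Write $\|\phi\|^2=\langle\phi^2\rangle+(\phi,\phi)$. We have shown that, for every real $\phi$ of finite norm,
\begin{equation}
\big|(F_k,\phi)-\omega_k\langle F_k\phi\rangle\big|\le\epsilon\|\phi\| , \label{weak}
\end{equation}
where $\epsilon\to0$ if first $N\to\infty$ and then $\eta\to0$. A single sequence is obtained by letting $\eta$ decrease slowly enough with $N$.

The fourth step is to read off the spectrum. Taking $\phi=(1+L)^{-1}(L-\omega_k)F_k$ in (\ref{weak}) gives
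\[
\int\frac{(\omega-\omega_k)^2}{1+\omega}\,S_k(d\omega)\le\epsilon^2,
\]
where $S_k$ is the spectral measure of $L$ in the vector $F_k$. Outside any neighborhood of $\omega_k$ the integrand exceeds a positive multiple of $\omega$. So $(F_k,F_k)_{d\omega}=\omega S_k(d\omega)$ concentrates at $\omega_k$. By the Cauchy-Schwarz inequality,
\[
\int[\chi(\omega)-\chi(\omega_k)]\,(F_i,F_k)_{d\omega}\to0 .
\]
Together with $(F_i,F_k)\to\delta_{ik}$ and (\ref{dil}), this proves (\ref{main}).

It remains to restore invariance under rigid translations for the uncorrelated reference. Let $\bar\bu=N^{-1}\sum_l\bu_l$, and let $\tilde\mu$ be the distribution of the relative coordinates $\bu_l-\bar\bu$ under $\mu$. It is positive and $\mathcal G$-invariant, and it is smooth by the assumptions on $n$. It therefore defines a potential that depends on the relative coordinates alone.

Let $\tilde F_k$ be $F_k$ evaluated at these coordinates. The translates of a polynomial times a plane wave span a finite-dimensional space. Hence $\tilde F_k-F_k=\sum_j\gamma_j(\bar\bu)A_j$, a finite sum in which the $A_j$ are waves, $\gamma_j(0)=0$, and $\gamma_j$ and its gradient are polynomially bounded. Under $\mu_0$, all moments of $\sqrt N\bar\bu$, $A_j$ and $\Gamma(A_j,A_j)$ are bounded, and $\sum_l|\nabla_l\bar\bu|^2=3/N$. H\"older's inequality and (\ref{dom}) give $\|\tilde F_k-F_k\|=O(N^{-1/2})$ at fixed $\eta$. So (\ref{weak}) and the asymptotic orthonormality also hold for the $\tilde F_k$. For $\phi$ depending only on relative coordinates, they are the same statements for the crystal $\tilde\mu$, and the fourth step applies to it. Since $\bar\bu\to0$, its local distributions have the same limits. This completes the proof.

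One consequence is that (\ref{overlap}) and (\ref{angle}) are optimal. Take $2\bq$ not a reciprocal lattice vector and impose only translations. The invariant forms on $\rho_\bQ$ and $\rho^{(1)}$ are then arbitrary Hermitian $2\times2$ matrices. Suppose that nonnegative weights $M_\Delta$ and $M^{(1)}_\Delta$ have the totals (\ref{rule}) of the reference and obey (\ref{overlap}). Use them as diagonal entries, with off-diagonal entries $\lambda(M_\Delta M^{(1)}_\Delta)^{1/2}$, where $\lambda$ makes these add up to $M^{(1)}$. By (\ref{overlap}), $\lambda\le1$. The matrices are therefore admissible, and the weights are attained in the limit.

A second consequence is that a deficit of intensity does not establish a velocity dependent interaction. Suppose a crystal has $W(\bk)\le1/m$ for all $\bk$, and a one-site density $n$ in the class above. By (\ref{gamma}), its total form is at most that of the uncorrelated crystal with $W=1/m$ and the same $n$. Placing the difference above the measured energy range gives an admissible spectrum for the latter. Within that range, velocity independent crystals with the same Debye-Waller factor reproduce the spectra at the chosen wavevectors to any accuracy.

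The same holds for the intensities (\ref{gov}). Take $W=1/m$, and let $\Pi_\bq$ be the orthogonal projection on the T$_1$ displacement waves at $\bq$ and its cubic images. Put the forms $f(\bq)(A,\Pi_\bq B)_0$ at the observed T$_1$ energies, and the remainder at a higher energy. This is admissible because $0\le f\le1$. The line then has weight $f|d|^2(\bQ\cdot\be)^2/2m$, with full cubic symmetry and with the ordinary f-sum rule intact.

We now compare with the zone boundary data, taking $W=1/m$. The leading interference term vanishes there by symmetry \cite{glyde}, which was an argument against interference in Ref.~\cite{gov}. Higher terms survive, and we can find their largest possible effect. The two boundaries in the data lie near $1.85$ and $2.85$~\AA$^{-1}$ \cite{gov}. From these values and the $\{11\bar1\}$ scattering plane \cite{markovich}, we identify them with
\[
\bQ_1=\frac{2\pi}a(\tfrac12,\tfrac12,1),\qquad
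\bQ_2=\frac{2\pi}a(-\tfrac12,\tfrac32,1),
\]
where $a=4.12$~\AA. Take $x$ along the polarization $(110)$, $y$ along $(1\bar10)$ and $z$ along $(001)$. The three reflections preserve $e^{i\bq\cdot\bR_l}$, so parts of $\rho_\bQ$ with different parities contribute additively to each window. The part with T$_1$ symmetry has
\[
g=i\sin(Q_xx)\cos(Q_yy)\cos(Q_zz).
\]

We use the Gaussian Debye-Waller factor of Ref.~\cite{gov}, $d=e^{-\sigma^2Q^2/2}$ with $\sigma^2=0.34$~\AA$^2$, and put $t_\alpha=\sigma^2Q_\alpha^2$. Then $\langle\cos^2Q_xx\rangle=e^{-t_x}\cosh t_x$ and $\langle\sin^2Q_xx\rangle=e^{-t_x}\sinh t_x$. The ratio of the first moment $\langle|\nabla g|^2\rangle/2m$ to the ACB value $M_{\rm ACB}=d^2Q_x^2/2m$ is
\begin{eqnarray}
\kappa&=&\cosh t_x\cosh t_y\cosh t_z \label{kappa}\\
&&\times\Big[1+\frac{\tanh t_x}{t_x}(t_y\tanh t_y+t_z\tanh t_z)\Big].\nonumber
\end{eqnarray}
Let $\zeta$ be the fraction of the T$_1$ displacement moment that lies in the observed line. Applying (\ref{angle}) to the T$_1$ part gives
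\begin{equation}
\sqrt{M_\Delta/M_{\rm ACB}}\ \ge\ \sqrt\zeta-\sqrt{(\kappa-1)(1-\zeta)} . \label{t1}
\end{equation}
This bound is optimal with cubic symmetry. To see this, use the real $2\times2$ matrices constructed above for the two T$_1$ waves, copy them to the equivalent boundary points, and place the other parities outside the window. The intensity can therefore be made arbitrarily small if and only if
\begin{equation}
\zeta\le1-1/\kappa . \label{threshold}
\end{equation}

Equation (\ref{kappa}) gives $\kappa=2.15$ at $\bQ_1$ and $\kappa=10.5$ at $\bQ_2$, so the thresholds are $0.534$ and $0.904$. A phonon that keeps $90\%$ of its displacement weight can be extinguished by interference at $\bQ_2$, yet must keep at least $37\%$ of the ACB intensity at $\bQ_1$. The data do show more intensity at the smaller momentum, which Ref.~\cite{gov} ascribed to stray scattering. Our bounds allow an intrinsic explanation. They do not determine $\zeta$, which could be estimated from displacement correlations such as those of Ref.~\cite{sorkin}.

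The converse has definite limits. It concerns ground states at finitely many sharply defined wavevectors. Over the whole zone there are further constraints, since $N^{-1}\sum_\bq\langle|\bu_\bq|^2\rangle$ is fixed by $n$. We have verified normal fluctuations only for the uncorrelated crystals, which are all that the applications to helium use. Finally, the potentials generated by (\ref{tilt}) have long range and contain many-body terms, and we do not propose them as models of helium. They show that a sharper rule must use more than symmetry and local static structure, for example the range or the pair character of the forces.

To summarize, Eq.~(\ref{rule}) is the exact f-sum rule of an anharmonic crystal with interactions bilinear in the momenta, and Eq.~(\ref{main}) shows that its matrix form is complete at any finite set of commensurate nonzero wavevectors. For the T$_1$(110) phonon of bcc He, the velocity dependent factor cannot vanish at finite phonon energy. An ordinary crystal can lose the line through interference, under precisely the condition (\ref{threshold}).

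\end{document}
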